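\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Ybar}{\overline{Y}}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
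\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\inv}{inv}

\title{Transcendental obstructions to the Hasse principle on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every number field we construct Enriques surfaces on which a transcendental Brauer class obstructs the Hasse principle, although the algebraic Brauer--Manin set is nonempty. We give an explicit example over $\Q$.

We also determine when an Enriques surface over a field of characteristic $0$ has a transcendental Brauer class of order $2$: this happens exactly when the canonical class spans a direct summand of the geometric Picard group as a Galois module. Every such surface has a zero-cycle of degree $3$. Transcendental classes of order $2$ can therefore obstruct rational points, but never zero-cycles of degree $1$.
\end{abstract}

\maketitle

\section{Introduction}

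Let $X$ be a smooth, projective, geometrically integral variety over a number field $k$. Following Manin~\cite{Manin}, each subset $B\subset\Br X$ cuts out a set $X(\A_k)^B$ of adelic points that contains $X(k)$. A Brauer class is \textsf{algebraic} if it lies in $\Br_1X:=\ker(\Br X\to\Br\Xbar)$, and \textsf{transcendental} otherwise. Thus
\[
X(k)\subset X(\A_k)^{\Br}\subset X(\A_k)^{\Br_1}\subset X(\A_k).
\]
We say that there is a \textsf{transcendental obstruction to the Hasse principle} if $X(\A_k)^{\Br}$ is empty while $X(\A_k)^{\Br_1}$ is not.

In 1996, Harari~\cite{Harari} found the first such obstruction, on a threefold. In 2013, Hassett and V\'arilly-Alvarado~\cite{HVA} found one on a K3 surface. The mere presence of transcendental classes does not guarantee that they can obstruct: torsors under abelian varieties may have many, and yet Creutz~\cite{Creutz} proved that these torsors never have a transcendental obstruction.

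An Enriques surface $X$ has $\Br\Xbar\cong\Z/2\Z$, so one may ask on which side it falls. The counterexamples to the Hasse principle found by Cunnane~\cite{Cunnane} are accounted for by algebraic classes. V\'arilly-Alvarado and Viray~\cite{VAV} gave an Enriques surface over $\Q$ with no rational point and no algebraic obstruction, and left open whether it has a transcendental one. Balestrieri, Berg, Manes, Park, and Viray~\cite{BBMPV} showed that it does not. Transcendental obstructions to \emph{weak approximation} on Enriques surfaces were found by Creutz and Viray~\cite{CV}, and recently by Jaklitsch~\cite{Jaklitsch}. To our knowledge, the question for the Hasse principle has remained open over every number field. We answer it.

\begin{theorem}\label{thm:Main}
Over every number field $k$ there are infinitely many pairwise nonisomorphic Enriques surfaces $X$ with
\[
X(\A_k)^{\Br}=\emptyset\quad\text{and}\quad X(\A_k)^{\Br_1}\neq\emptyset .
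\]
\end{theorem}

The surfaces are explicit. Let $K/k$ be a cyclic cubic extension, with trace $\Tr$ and norm $\N$, and let $\tau$ generate $\Gal(K/k)$. For $s\in K$, put
\[
q(x):=x^2+s\,x\,\tau(x)-\tau(x)\,\tau^2(x),\qquad
g_s(T):=T\,(T+\tau(s))\,(T-\tau^2(s))-1 .
\]
Regard $x$ and $y$ as variables in the $3$-dimensional $k$-vector space $K$. Then the equation
\[
y^2=q(x)
\]
defines an intersection of three quadrics $Y_s\subset\PP^5_k$. If $\Tr(s)\ne0$ and $g_s$ is irreducible over $K$, then $Y_s$ is a K3 surface on which $\sigma\colon(x:y)\mapsto(x:-y)$ acts freely. We write $f\colon Y_s\to X_s$ for the quotient, an Enriques surface.

\begin{theorem}\label{thm:MainPrecise}
Let $S$ be a finite set of finite places of $k$ that contains those above $2$. Assume that $s\in K$ satisfies the following conditions:
\begin{enumerate}
\item $\Tr(s)\neq0$, and $g_s$ is irreducible over $K$;
\item $s$ is negative at every real place of $K$;
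\item for every finite $v\notin S$, the element $s$ is integral above $v$, and either $\Tr(s)$ is a unit at $v$ or $-1$ is a square in $k_v$;
\item for every $v\in S$, the algebra $K\otimes k_v$ is a field, $|4s|_v>1$, and $\N(s)$ is a square in $k_v$;
\item the ternary form $z\mapsto\Tr(sz^2)$ is anisotropic over $k_v$ for an odd number of $v\in S$;
\item $Y_s(k_v)\ne\emptyset$ for every finite $v\notin S$ that is ramified in $K$, or is inert in $K$ and has residue field of order less than $17$.
\end{enumerate}
Then $X_s(\A_k)^{\Br_1}\neq\emptyset$, and there is a class $\alpha\in\Br X_s$ of order $2$ with $X_s(\A_k)^{\alpha}=\emptyset$. Moreover, $X_s$ has a zero-cycle of degree $1$.
\end{theorem}

For example, the conditions hold over $k=\Q$ with $S=\{2\}$ and
\begin{equation}\label{eq:Example}
K=\Q(\theta),\qquad \theta=2\cos(2\pi/7),\qquad \tau(\theta)=\theta^2-2,\qquad s=-\frac{15+8\theta}{16}.
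\end{equation}

The appearance of a zero-cycle of odd degree is unavoidable, by our last result.

\begin{theorem}\label{thm:Descent}
For an Enriques surface $X$ over a field $k$ of characteristic $0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Br X$ contains a transcendental class of order $2$;
\item[(b)] the canonical class spans a direct summand of the Galois module $\Pic\Xbar$;
\item[(c)] there is a quaternion Azumaya algebra on $X$ whose second Chern class has degree $3$.
\end{enumerate}
When these conditions hold, $X$ has a zero-cycle of degree $3$.
\end{theorem}

Descent of the geometric Brauer class had been studied for particular families~\cite{BBMPV,Jaklitsch}, and Brauer groups of real Enriques surfaces were determined in~\cite{MvH}. Theorem~\ref{thm:Descent} concerns classes of order $2$. We do not know whether a transcendental class of higher order can give an obstruction to zero-cycles of degree $1$ that the algebraic classes miss.

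\subsection*{Strategy and outline}
We prove Theorem~\ref{thm:Descent} in \S\ref{sec:OrderTwo}. We show that $\Xbar$ carries exactly one quaternion Azumaya algebra with $c_2=3$ for each splitting of the torsion subgroup of $\Pic\Xbar$, and that this algebra descends to $k$ when the splitting is Galois-invariant.

The later sections do not depend on \S\ref{sec:OrderTwo}, but it dictates their shape. An obstruction given by a transcendental class of order $2$ must disappear over some extension of odd degree. Accordingly, $X_s$ has a $K$-point, and the obstruction comes from places that do not split in $K$.

In \S\ref{sec:Geometry} we view $X_s$ as a cover of $\PP^2$ branched along three conjugate conics, and show that its algebraic classes become constant on $Y_s$. In \S\ref{sec:Class} we define $\alpha$ and evaluate it at local points. As in~\cite{CV} and, over number fields, in~\cite{BBMPV}, the class is obtained by pulling back a ramified class from a rational surface. Here that class is built from the conic $\Tr(xz^2)=0$. Theorems~\ref{thm:MainPrecise} and~\ref{thm:Main} are proved in \S\ref{sec:Proof}, and the appendix verifies the example~\eqref{eq:Example}. No machine computation is needed.

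\subsection*{General notation}
The ground field $k$ has characteristic $0$, algebraic closure $\kbar$, and absolute Galois group $G_k$. For a $k$-variety $X$, we write $\Xbar:=X\times_k\kbar$, and $\Br_0X$ is the image of $\Br k$ in $\Br X$. Brauer groups are written additively, and $(a,b)$ denotes a quaternion class. For purity, the Hochschild--Serre sequence, and the Brauer--Manin pairing, see~\cite{CTS}.

Let $X$ be an Enriques surface, with canonical class $\omega$. We use the following standard facts~\cite[Chapter~VIII]{BHPV}, \cite{Beauville}. The torsion subgroup of $\Pic\Xbar$ is $\langle\omega\rangle\cong\Z/2\Z$, and the quotient $\Num\Xbar$ is an even unimodular lattice of rank $10$. We have $\chi(\OO_X)=1$ and $\Br\Xbar\cong\Z/2\Z$.

A quaternion Azumaya algebra $\calA$ on a smooth projective surface $Z$ has a class $w(\calA)\in\HH^2(Z,\mu_2)$ lifting its Brauer class. We write $c_2(\calA)$ for the degree of the second Chern class of the rank $4$ bundle underlying $\calA$. By Riemann--Roch, $\chi(\calA)=4\chi(\OO_Z)-c_2(\calA)$. If $\calA=\sEnd(E)$, then $w(\calA)=c_1(E)\bmod2$ and $c_2(\calA)=4c_2(E)-c_1(E)^2$.

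\section{Transcendental classes of order $2$}\label{sec:OrderTwo}

Let $X$ be an Enriques surface over $k$. A \textsf{retraction} is a homomorphism $\rho\colon\Pic\Xbar\to\Z/2\Z$ with $\rho(\omega)=1$. There are $2^{10}$ retractions, and condition (b) of Theorem~\ref{thm:Descent} says that one of them is $G_k$-invariant.

By the Kummer sequence, $(\Pic\Xbar)/2$ is a hyperplane in $\HH^2(\Xbar,\mu_2)$. The cup product pairing is perfect, and $\omega$ is a nonzero class orthogonal to this hyperplane. So the hyperplane is $\omega^\perp$, and its orthogonal is $\langle\omega\rangle$. For $w\in\HH^2(\Xbar,\mu_2)$, define $\rho_w(D):=D\cdot w$. It follows that $\rho_w$ is a retraction if and only if $w$ has nonzero image in $\Br\Xbar$, and that each retraction comes from exactly two classes, $w$ and $w+\omega$.

We will deduce Theorem~\ref{thm:Descent} from the following geometric statement.

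\begin{theorem}\label{thm:Rigid}
The map $\calA\mapsto\rho_{w(\calA)}$ is a bijection from the set of isomorphism classes of quaternion Azumaya algebras on $\Xbar$ with $c_2(\calA)=3$ to the set of retractions.
\end{theorem}

The map is well defined. Indeed, since $\Num\Xbar$ is even, $c_2(\sEnd(E))$ is even for every rank $2$ bundle $E$, so an algebra with $c_2=3$ has nonzero Brauer class. We prove injectivity in \S\ref{sec:Uniqueness}, surjectivity in \S\ref{sec:Existence}, and Theorem~\ref{thm:Descent} in \S\ref{sec:ProofDescent}. Modules over quaternion algebras on complex Enriques surfaces, and their relation to the K3 cover, were studied by Reede~\cite{Reede}; see also~\cite{vBW}.

\subsection{Uniqueness and automorphisms}\label{sec:Uniqueness}
In this subsection, $Z$ is a K3 or Enriques surface over $\kbar$. The first lemma adapts Mukai's argument for the uniqueness of rigid bundles~\cite{Mukai}.

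\begin{lemma}\label{lem:Unique}
Let $\calA$ and $\calB$ be quaternion Azumaya algebras on $Z$ with nonzero Brauer classes. Assume that $w(\calB)-w(\calA)$ is the class of a numerically trivial line bundle $L$, and that $c_2(\calA)+c_2(\calB)<8\chi(\OO_Z)$. Then $\calA\cong\calB$.
\end{lemma}

\begin{proof}
The two Brauer classes agree, so $\calB\otimes\calA^{\mathrm{op}}\cong\sEnd(M)$ for a rank $4$ bundle $M$. Comparing classes in $\HH^2(Z,\mu_4)$ shows that $\det M\cong L^{\otimes2}\otimes L'^{\otimes4}$ for some line bundle $L'$. After twisting $M$, we may assume that $\det M$ is numerically trivial. Then $8c_2(M)=4c_2(\calA)+4c_2(\calB)$, and so
\[
\chi(M)=4\chi(\OO_Z)-\tfrac12\bigl(c_2(\calA)+c_2(\calB)\bigr)>0 .
\]
By Serre duality, either $M$ or $M^\vee\otimes\omega_Z$ has a nonzero section. The second bundle plays the role of $M$ when $\calA$ and $\calB$ are exchanged, so we may assume that $M$ has one.

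The section defines a nonzero map of right $\calA$-modules $\calA\to M$. It is injective because $\calA$ is generically a division algebra. Its determinant is a nonzero section of a numerically trivial line bundle, so it vanishes nowhere. Hence $M\cong\calA$, and $\calB=\sEnd_{\calA}(M)\cong\calA$.
\end{proof}

Since $3+3<8$, this proves that the map in Theorem~\ref{thm:Rigid} is injective.

\begin{lemma}\label{lem:Aut}
Let $\calA$ be a quaternion Azumaya algebra on $Z$ with $\HH^0(Z,\calA)=\kbar$. For $g\in\Aut\calA$, let $L_g\subset\calA$ be the sheaf of sections $u$ such that $g(a)u=ua$ for all $a$. Then $g\mapsto L_g$ embeds $\Aut\calA$ in $(\Pic Z)[2]$.
\end{lemma}

\begin{proof}
By Skolem--Noether, $L_g$ is a line bundle locally generated by a unit of $\calA$, and $g\mapsto L_g$ is a homomorphism. The reduced norm trivializes $L_g^{\otimes2}$. If $L_g$ is trivial, then $g$ is conjugation by a global unit, which is a scalar.
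\end{proof}

The hypothesis holds whenever the Brauer class of $\calA$ is nonzero, for then $\HH^0(Z,\calA)$ is a finite-dimensional $\kbar$-algebra without zero divisors.

\subsection{Existence}\label{sec:Existence}
Let $Y$ be a complex projective K3 surface, and let $\xi\in\HH^2(Y,\Z)$ satisfy $\xi^2\equiv2\pmod4$. The Mukai vector $\mathbf v:=(2,\xi,(\xi^2+2)/4)$ has square $-2$. We use the following two existence theorems.
\begin{enumerate}
\item[(E1)] Let $\beta\in\Br Y$ be the image of $\xi\bmod2$. There is a torsion-free $\beta$-twisted sheaf whose twisted Mukai vector, for the $B$-field $\xi/2$, is $\mathbf v$. This is due to Yoshioka~\cite[Theorem~3.16]{Yoshioka}; we use the conventions of~\cite{HS}. If such a sheaf $E$ is locally free, then $\PP(E)$ is the projectivization of a topological bundle with first Chern class $\xi$, so $w(\sEnd(E))=\xi\bmod2$.
\item[(E2)] If $\xi\in\Pic Y$, then for every polarization there is a slope-semistable torsion-free sheaf with Mukai vector $\mathbf v$~\cite[Chapter~10, Theorem~2.7]{Huybrechts}.
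\end{enumerate}

\begin{prop}\label{prop:Existence}
For every retraction $\rho$, there is a quaternion Azumaya algebra $\calA$ on $\Xbar$ with $c_2(\calA)=3$ and $\rho_{w(\calA)}=\rho$.
\end{prop}

\begin{proof}
The surface $\Xbar$ is defined over an algebraically closed subfield $k_0$ of $\C$. Neither $\Pic$ nor $\HH^2(-,\mu_2)$ changes under extensions of algebraically closed fields. An algebra over $\C$ spreads out over a connected $k_0$-variety, and specializes to an algebra over $k_0$ with the same $w$ and $c_2$. So we may assume that $k=\C$.

Let $f\colon Y\to X$ be the K3 cover, with involution $\sigma$. Choose $w$ with $\rho_w=\rho$, and lift $f^*w$ to $\xi\in\HH^2(Y,\Z)$. By Wu's formula, $w^2=w\cdot\omega=1$. So the Pontryagin square of $w$ is an odd element of $\HH^4(X,\Z/4\Z)=\Z/4\Z$. Pulling it back along the double cover gives $\xi^2\equiv2\pmod4$.

It suffices to find a quaternion Azumaya algebra $\calB$ on $Y$ such that
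\begin{equation}\label{eq:B}
w(\calB)=f^*w,\qquad c_2(\calB)=6,
\end{equation}
and such that $\calB\cong f^*\calA$ for some $\calA$ on $X$. Indeed, we then have $c_2(\calA)=3$. By the Gysin sequence of the double cover, the kernel of $f^*$ on $\HH^2(X,\mu_2)$ is a quotient of $\HH^1(X,\Z/2\Z)\cong\Z/2\Z$, so it equals $\langle\omega\rangle$. Hence $w(\calA)\in\{w,w+\omega\}$.

If $\HH^0(Y,\calB)=\C$, then $\calB$ has no nontrivial automorphisms, by Lemma~\ref{lem:Aut}. In that case any isomorphism $\sigma^*\calB\cong\calB$ is a descent datum. We now distinguish two cases, both of which occur~\cite{Beauville}.

\emph{Case 1: the image of $f^*w$ in $\Br Y$ is nonzero.} Take $E$ as in (E1), and let $n$ be the length of $E^{\vee\vee}/E$. The algebra $\calB:=\sEnd(E^{\vee\vee})$ has $\chi(\calB)=2+4n$. On the other hand, $h^0(\calB)=h^2(\calB)=1$. Hence $n=0$, and $\calB$ satisfies~\eqref{eq:B}. So does $\sigma^*\calB$. Since $6+6<16$, Lemma~\ref{lem:Unique} gives $\sigma^*\calB\cong\calB$, and $\calB$ descends.

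\emph{Case 2: the image of $f^*w$ in $\Br Y$ is zero.} We may take $\xi\in\Pic Y$. The hyperplanes $\lambda^\perp$, for $\lambda\in\Pic Y$ with $\lambda^2=-6$, are locally finite in the positive cone. We may therefore choose an ample class $h$ on $X$ such that each of these $\lambda$ that is orthogonal to $f^*h$ is orthogonal to all of $f^*\Pic X$.

Suppose first that some $\lambda\in\xi+2\Pic Y$ has $\lambda^2=-6$ and $\lambda\cdot f^*h=0$. Then the norm $f_*\lambda\in\Pic X$ is numerically trivial. Its class modulo $2$ is $f_*f^*w=0$, so $f_*\lambda=0$. A trivialization of the norm makes $\calA:=f_*\OO_Y\oplus f_*\OO_Y(\lambda)$ a cyclic Azumaya algebra. Its pullback is $\sEnd(\OO_Y\oplus\OO_Y(\lambda))$, which satisfies~\eqref{eq:B}.

Now suppose that there is no such $\lambda$, and take $E$ as in (E2) for the polarization $f^*h$. We have $4c_2(E)-\xi^2=6$. If $E$ were not slope-stable, it would be an extension of two torsion-free rank $1$ sheaves of equal slope. The difference $\lambda$ of their first Chern classes would satisfy
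\[
\lambda\in\xi+2\Pic Y,\qquad\lambda\cdot f^*h=0,\qquad 6=-\lambda^2+4n\quad\text{for some integer } n\ge0 .
\]
By the Hodge index theorem, $\lambda^2$ would be $-6$ or $-2$. The first value is excluded by assumption. The second would make $\lambda$ or $-\lambda$ effective, which is impossible as $f^*h$ is ample.

So $E$ is slope-stable. Then $E^{\vee\vee}$ is simple, and the computation of Case~1 shows that $E$ is locally free. Since $\sigma^*\xi\equiv\xi\pmod{2\Pic Y}$, some twist $E'$ of $\sigma^*E$ is a slope-stable bundle with Mukai vector $\mathbf v$. From $\chi(E,E')=2$ we get a nonzero map between $E$ and $E'$ in one direction, and it is an isomorphism. Thus $\calB:=\sEnd(E)$ satisfies~\eqref{eq:B} and descends.
\end{proof}

This completes the proof of Theorem~\ref{thm:Rigid}.

\subsection{Proof of Theorem~\ref{thm:Descent}}\label{sec:ProofDescent}
Assume (a). The class lifts to $\HH^2(X,\mu_2)$. The image $w$ of the lift in $\HH^2(\Xbar,\mu_2)$ is $G_k$-invariant, so $\rho_w$ is an invariant retraction. This gives (b). Also, (c) implies (a), since an algebra with $c_2=3$ is nontrivial in $\Br\Xbar$.

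Assume (b). Let $\calA$ be the algebra on $\Xbar$ that corresponds to an invariant retraction. By Theorem~\ref{thm:Rigid}, it is isomorphic to all of its Galois conjugates. So we may choose a continuous family $(\varphi_\gamma)_{\gamma\in G_k}$ of semilinear automorphisms of $\calA$ covering the Galois action on $\Xbar$. If $\Aut\calA$ is trivial, this family is a descent datum, and (c) follows.

Otherwise, Lemma~\ref{lem:Aut} gives $\Aut\calA=\{1,g\}$ with $L_g\cong\omega$. Then
\[
\varphi_\gamma\varphi_\delta=g^{a(\gamma,\delta)}\varphi_{\gamma\delta}
\]
for a $2$-cocycle $a$ with values in $\Z/2\Z$, and we must show that $a$ is a coboundary. The reduced trace vanishes on $L_g$, since there is no nonzero map $\omega\to\OO$. Hence the subalgebra fixed by $g$, which is the centralizer of $L_g$, equals $\OO\oplus L_g$. It has Euler characteristic $2$. Since $\chi(\calA)=1$, the $(-1)$-eigensheaf $\calA^-$ of $g$ has $\chi(\calA^-)=-1$. So $g$ acts by $-1$ on the line
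\[
\bigotimes_i\bigl(\det\HH^i(\Xbar,\calA^-)\bigr)^{\otimes(-1)^i}.
\]
Each $\varphi_\gamma$ commutes with $g$, and so acts semilinearly on this line. Choosing a basis of the line exhibits $(-1)^a$ as the coboundary of a cochain with values in $\kbar^\times$. The map $\HH^2(G_k,\mu_2)\to\Br k$ is injective, so $a$ is a coboundary. Thus $\calA$ descends, which gives (c).

Finally, the second Chern class of the algebra in (c) is a zero-cycle of degree $3$ on $X$. \qed

\begin{cor}
Let $X$ be an Enriques surface over a number field, with a transcendental Brauer class of order $2$. If there is no algebraic Brauer--Manin obstruction to zero-cycles of degree $1$ on $X$, then there is no Brauer--Manin obstruction to them.
\end{cor}

\begin{proof}
The given class and $\Br_1X$ generate $\Br X$. Let $z$ be a zero-cycle of degree $3$ on $X$, and let $(z_v)$ be a family of local zero-cycles of degree $1$ orthogonal to $\Br_1X$. Then the family $(z-2z_v)$ has degree $1$ and is orthogonal to $\Br X$.
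\end{proof}

\section{Geometry of $X_s$ and $Y_s$}\label{sec:Geometry}

In this section and the next, $s$ satisfies condition~(1) of Theorem~\ref{thm:MainPrecise}. We write $X=X_s$ and $Y=Y_s$.

\subsection{The branch conics}
Put $x_i:=\tau^{i-1}(x)$, with $i$ taken modulo $3$, and define $y_i$ and $s_i$ in the same way. Over a field containing $K$, the $x_i$ and $y_i$ are coordinates on $\PP^5$, and $Y$ is given by
\[
y_i^2=q_i:=x_i^2+s_ix_ix_{i+1}-x_{i+1}x_{i+2},\qquad i=1,2,3 .
\]
Expanding gives the identity
\begin{equation}\label{eq:Identity}
x_3q_1+x_1q_2+x_2q_3=\Tr(s)\,x_1x_2x_3 .
\end{equation}
Let $C_i\subset\PP^2$ be the conic $q_i=0$. Let $O_i\in\PP^2$ be the point at which only $x_i$ is nonzero. It lies on $C_j$ exactly when $j\neq i$.

\begin{lemma}\label{lem:Conics}
The conics $C_i$ are smooth, meet pairwise transversally, and have no common point. Their nine intersection points other than $O_1,O_2,O_3$ form a single $G_k$-orbit $\Omega$.
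\end{lemma}

\begin{proof}
The form $q_i=x_i^2+x_{i+1}(s_ix_i-x_{i+2})$ is nondegenerate. The only point of $C_2\cap C_3$ with $x_3=0$ is $O_1$. If $x_3=1$ and $x_2=T$, then $q_2=0$ means that $x_1=T(T+s_2)$, and in that case $q_3=-g_s(T)$. So $C_2\cap C_3$ consists of $O_1$ and three distinct points that are conjugate over $K$. By B\'ezout's theorem the intersection is transversal. The group $G_k$ permutes the three conics cyclically, which gives the statements about the other pairs and about $\Omega$.

By~\eqref{eq:Identity}, a common point of the conics has a vanishing coordinate, say $x_1=0$. Then $q_3=0$ gives $x_3=0$, and $q_2=0$ gives $x_2=0$, a contradiction.
\end{proof}

By the lemma and the Jacobian criterion, $Y$ is smooth, so it is a K3 surface. It has no point with $x=0$ or $y=0$, so $\sigma$ acts freely and $X$ is an Enriques surface. Projection to $x$ induces a finite map $X\to\PP^2$ of degree $4$. The pullback $H$ of a line satisfies $H^2=4$. The point $x=y=(1,0,0)$ lies in $Y(K)$. Thus $X$ has zero-cycles of degrees $4$ and $3$, and hence one of degree $1$.

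\subsection{The Galois module $\Num\Xbar$}
The curves in the next proof come from the nine pairs of genus $1$ fibrations described in~\cite[\S4.1]{VAV}.

\begin{lemma}\label{lem:Basis}
The space $H^\perp\subset(\Num\Xbar)\otimes\Q$ has an orthogonal basis $(e_R)_{R\in\Omega}$ such that $e_R^2=-1$, such that $\frac12H+e_R\in\Num\Xbar$, and such that $\gamma e_R=\pm e_{\gamma R}$ for all $\gamma\in G_k$.
\end{lemma}

\begin{proof}
Let $\{i,j,l\}=\{1,2,3\}$, and let $R\in\Omega$ lie on $C_j\cap C_l$. The line $\ell_R=0$ through $R$ and $O_i$ is a component of a conic $q_j-\mu^2q_l=0$, with $\mu\in\kbar^\times$. So the hyperplane $\ell_R=0$ cuts out on $\Ybar$ the sum of the two curves
\[
\Gamma_R^\pm\colon\quad\ell_R=0,\quad y_j=\pm\mu y_l .
\]
Each is an intersection of two quadrics in $\PP^3$. It has degree $4$ and arithmetic genus $1$, and hence self-intersection $0$. Being $\sigma$-invariant, it is the pullback of a curve $D_R^\pm$ on $\Xbar$ with $(D_R^\pm)^2=0$ and $D_R^\pm\cdot H=2$. Write $D_R^\pm=\frac12H\pm e_R$. Then $e_R\cdot H=0$ and $e_R^2=-1$, and the Galois action is as stated.

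It remains to show that $e_R\cdot e_{R'}=0$ for $R'\neq R$. If $R'$ lies on $C_i$, then the automorphism $y_i\mapsto-y_i$ fixes $e_R$ and negates $e_{R'}$, so the two are orthogonal. Otherwise $R'\in C_j\cap C_l$. Then the lines $\ell_R=0$ and $\ell_{R'}=0$ are distinct, so $D_R^+$ and $D_{R'}^\pm$ have no common component. They meet above $O_i$. Hence both integers $D_R^+\cdot D_{R'}^\pm=1\pm e_R\cdot e_{R'}$ are positive, which forces $e_R\cdot e_{R'}=0$.
\end{proof}

\begin{prop}\label{prop:Algebraic}
We have $\HH^1(G_k,\Num\Xbar)=0$. Consequently, $f^*\Br_1X\subset\Br_0Y$.
\end{prop}

\begin{proof}
Let $\Lambda:=H^\perp\cap\Num\Xbar$, and use the basis $(e_R)$ to identify $\Lambda\otimes\Q$ with $\Q^9$. Pairing with the classes $\frac12H+e_R$ shows that $\Lambda\subset\Z^9$. As $\Lambda$ is even, it lies in the sublattice of vectors with even coordinate sum, which has discriminant $4$. The class $H$ is primitive, because $H^2=4$ and $\Num\Xbar$ is even. Since $\Num\Xbar$ is unimodular, $\Lambda$ also has discriminant $4$, so it equals this sublattice. Again by unimodularity, orthogonal projection maps $\Num\Xbar$ onto the dual lattice
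\[
\Lambda^*=\Z^9\cup(\tfrac12+\Z)^9 .
\]

A cocycle with values in $\Num\Xbar$ has the form $\gamma\mapsto\gamma m-m$ with $m\in(\Num\Xbar)\otimes\Q$. Since $H$ is invariant, we may take $m=\sum m_Re_R$. The cocycle then takes values in $\Lambda$, so $m$ is invariant modulo $\Z^9$. It suffices to show that $m\in\Lambda^*$, possibly after subtracting an invariant vector. Indeed, the cocycle is then the coboundary of any element of $\Num\Xbar$ that projects to $m$.

Since $G_k$ is transitive on $\Omega$, we have $m_R\equiv\pm m_{R'}\pmod\Z$ for all $R$ and $R'$. If some $\gamma$ sends some $e_R$ to $-e_R$, then $2m_R\in\Z$, and so $m\in\Lambda^*$. Otherwise we may choose the signs of the $e_R$ so that $G_k$ permutes them. Then all $m_R$ are congruent modulo $\Z$, and subtracting a rational multiple of $\sum e_R$ puts $m$ in $\Z^9$. This proves the first statement.

The group $\Br_1X/\Br_0X$ embeds in $\HH^1(G_k,\Pic\Xbar)$, likewise for $Y$, and these embeddings are compatible with $f^*$. The map $f^*\colon\Pic\Xbar\to\Pic\Ybar$ factors through $\Num\Xbar$, so it induces the zero map on $\HH^1$.
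\end{proof}

\section{A Brauer class on $X_s$ and its local invariants}\label{sec:Class}

For a field $F\supset k$ and $x\in(K\otimes F)^\times$, let $\calQ(x)\in(\Br F)[2]$ be the class of the conic $\Tr(xz^2)=0$. It is unchanged if $x$ is multiplied by an element of $F^\times$ or by a square, or is replaced by $\tau(x)$. When $F\supset K$, the conic is $x_1z_1^2+x_2z_2^2+x_3z_3^2=0$.

Let $U\subset X$ be the open set on which $\N(x)\N(q(x))\neq0$, and define
\[
\alpha:=\calQ(x)+\left(\frac{\N(q(x))}{\N(x)^2},\,-1\right)\in(\Br U)[2].
\]
Let $P\in U(F)$, and let $x\in K\otimes F$ represent its image in $\PP^2$. The two points of $Y$ above $P$ are $(x:\pm y)$, so $\Gal(\overline F/F)$ acts on $y$ through a character of order at most $2$. Hence there is $c\in F^\times$ with
\begin{equation}\label{eq:Evaluation}
q(x)\in c\,(K\otimes F)^{\times2},\qquad\text{and then}\qquad\alpha(P)=\calQ(x)+(c,-1).
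\end{equation}

\subsection{The class is unramified}
One lemma controls both the residues of $\alpha$ and its values at most places.

\begin{lemma}\label{lem:Valuation}
Let $F\supset K$ be complete for a discrete valuation $\nu$ of residue characteristic different from $2$, and assume that $\nu(s_i)\ge0$ for all $i$. Let $P\in U(F)$, with $x$ scaled so that $\min_i\nu(x_i)=0$. Then either all $x_i$ are units, or $\calQ(x)=0$ and $c$ is a square. If $\Tr(s)$ is a unit, then $\nu(c)$ is even.
\end{lemma}

\begin{proof}
By~\eqref{eq:Evaluation}, each of $q_1,q_2,q_3$ lies in $cF^{\times2}$. Suppose that not all $x_i$ are units. After permuting the indices cyclically and scaling, we may assume that $x_3=1$ and $\nu(x_1)>0$. Then $q_3=1+x_1(s_3-x_2)$ is a square, and therefore so are $c$, $q_1$, and $q_2$. We have
\[
q_1=-x_2\Bigl(1-s_1x_1-\frac{x_1^2}{x_2}\Bigr),\qquad
q_2=-x_1\Bigl(1-\frac{x_2(x_2+s_2)}{x_1}\Bigr).
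\]
If $\nu(x_2)\le\nu(x_1)$, the first formula shows that $-x_2$ is a square. If $\nu(x_2)>\nu(x_1)$, the second shows that $-x_1$ is a square. In both cases the conic $x_1z_1^2+x_2z_2^2+z_3^2=0$ has a point.

If all $x_i$ and $\Tr(s)$ are units, then some $q_i$ is a unit by~\eqref{eq:Identity}, so $\nu(c)$ is even.
\end{proof}

\begin{prop}\label{prop:Unramified}
The class $\alpha$ lies in $\Br X$.
\end{prop}

\begin{proof}
The function $\N(q(x))/\N(x)^2$ is the square of the $\sigma$-anti-invariant function $\N(y)/\N(x)$. It therefore defines the \'etale cover $f$, and the second summand of $\alpha$ is unramified.

For the first summand, let $F$ be the completion of the function field of $X_K$ at a point of codimension $1$, and apply Lemma~\ref{lem:Valuation} to the generic point. Over $F$, the class $\calQ(x)$ is either zero or given by a conic with unit coefficients, so its residue vanishes. By purity, $\calQ(x)_K\in\Br X_K$. Its corestriction is $3\calQ(x)=\calQ(x)$, which thus lies in $\Br X$.
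\end{proof}

\subsection{Evaluation at local points}
From now on, $k$ is a number field. We write $K_v:=K\otimes k_v$.

\begin{prop}\label{prop:Local}
Let $v$ be a place of $k$, and let $P\in X(k_v)$.
\begin{enumerate}
\item[(i)] Suppose that $v$ is finite and odd, that $s$ is integral above $v$, and that $\Tr(s)$ is a unit at $v$ or $-1$ is a square in $k_v$. Then $\alpha(P)=0$.
\item[(ii)] Suppose that $v$ is real and that $s$ is negative at all places above $v$. Then $\alpha(P)=0$.
\item[(iii)] Suppose that $v$ is finite, that $K_v$ is a field, that $|4s|_v>1$, and that $\N(s)$ is a square in $k_v$. Then $\alpha(P)=\calQ(s)$. Moreover, $Y(k_v)\neq\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
Evaluation of $\alpha$ is locally constant and $U(k_v)$ is dense in $X(k_v)$. So we may assume that $P\in U(k_v)$ and use~\eqref{eq:Evaluation}.

(i) Let $F$ be a completion of $K$ above $v$. Its degree over $k_v$ is odd, so it suffices to show that $\alpha(P)$ vanishes over $F$. A diagonal conic with unit coefficients has an $F$-point, so Lemma~\ref{lem:Valuation} gives $\calQ(x)=0$. The symbol $(c,-1)$ vanishes because $c$ has even valuation or $-1$ is a square.

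(ii) The place $v$ splits in $K$. Thus the $x_i$ are real, and each $q_i$ has the sign of $c$. If the $x_i$ have a common sign, we may take them positive. Then $\calQ(x)\neq0$. Also $c<0$, by~\eqref{eq:Identity} and $\Tr(s)<0$. The two terms of $\alpha(P)$ therefore cancel.

Otherwise $\calQ(x)=0$. After replacing $x$ by $-x$ if necessary, there is an index $i$ with $x_i>0$, $x_{i+1}<0$, and $x_{i+2}>0$. All three terms of $q_i$ are then positive, so $c>0$ and $(c,-1)=0$.

(iii) Here $x_1,x_2,x_3$ are conjugate elements of the field $K_v$, so they have the same absolute value. Thus
\[
q(x)=s\,x_1x_2\,(1+u),\qquad |u|_v=\Bigl|\frac{x_1^2-x_2x_3}{s\,x_1x_2}\Bigr|_v\le|s|_v^{-1}<|4|_v ,
\]
and $1+u$ is a square. So for every $x\in K_v^\times$,
\begin{equation}\label{eq:Dominant}
q(x)\equiv s\,x_1x_2\equiv s\,\N(x)\,x_3\pmod{K_v^{\times2}}.
\end{equation}
For the point $P$, this shows that $x_3\in s\,k_v^\times K_v^{\times2}$, and hence $\calQ(x)=\calQ(x_3)=\calQ(s)$. Taking norms shows that $c\in\N(s)k_v^{\times2}$, so $(c,-1)=0$. Finally, for $x=\tau(s)$, the congruence~\eqref{eq:Dominant} reads $q(x)\equiv\N(s)$. So $q(x)$ is a square and $Y(k_v)\neq\emptyset$.
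\end{proof}

\section{Proofs of Theorems~\ref{thm:MainPrecise} and~\ref{thm:Main}}\label{sec:Proof}

\subsection{Proof of Theorem~\ref{thm:MainPrecise}}
We first show that $Y(\A_k)\ne\emptyset$. At places that split in $K$, including the archimedean ones, this follows from $Y(K)\neq\emptyset$. For $v\in S$ it is part of Proposition~\ref{prop:Local}(iii). By condition~(6), it remains to treat an inert place $v\notin S$ whose residue field $\F_n$ has $n\ge17$.

The reductions of the $C_i$ are smooth conics, permuted cyclically by Frobenius. They are distinct, since $O_i$ lies on all but the $i$th. A rational point on one of them lies on all three, so some point of $\PP^2(\F_n)$ lies on none. Among the $n+1$ rational lines through that point, at most $2$ are tangent to $C_1$, and at most $8$ meet $C_1\cap(C_2\cup C_3)$. Choose one of the remaining lines.

By Frobenius symmetry, this line meets the three conics in six distinct points, none of them rational. The double cover $t^2=\N(q(x))$ of the line is a smooth curve of genus $2$. By the Weil bound it has at least $n+1-4\sqrt n>0$ rational points. So there is $x\in\F_{n^3}$ for which $\N(q(x))$ is a nonzero square in $\F_n$. Then $q(x)$ is a nonzero square in $\F_{n^3}$, and Hensel's lemma gives a point of $Y(k_v)$.

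By Proposition~\ref{prop:Algebraic}, the nonempty set $f(Y(\A_k))$ is contained in $X(\A_k)^{\Br_1}$. On the other hand, $\alpha\in\Br X$ by Proposition~\ref{prop:Unramified}. For every $(P_v)\in X(\A_k)$, Proposition~\ref{prop:Local} and conditions (2)--(5) give
\[
\sum_v\inv_v\alpha(P_v)=\sum_{v\in S}\inv_v\calQ(s)=\tfrac12 .
\]
Thus $X(\A_k)^\alpha=\emptyset$, and in particular $\alpha$ is transcendental. A zero-cycle of degree $1$ was found in \S\ref{sec:Geometry}. \qed

\subsection{Trace forms over dyadic fields}
To satisfy condition~(5) over an arbitrary number field, we need the following lemma.

\begin{lemma}\label{lem:Dyadic}
Let $v$ be a place above $2$ such that $K_v$ is a field. Then $\calQ(t)$ takes both values in $(\Br k_v)[2]$ as $t$ runs over the elements of $K_v^\times$ whose norm is a square.
\end{lemma}

\begin{proof}
Let $V$ be the kernel of the norm map $K_v^\times/K_v^{\times2}\to k_v^\times/k_v^{\times2}$. Since the degree is odd, $K_v^\times/K_v^{\times2}$ is the direct sum of $k_v^\times/k_v^{\times2}$ and $V$. By the projection formula, the summands are orthogonal for the Hilbert symbol of $K_v$. So this symbol is nondegenerate on $V$. Also $V\neq0$, since it has dimension $2[k_v:\Q_2]$ over $\F_2$.

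For $t\in V$, the restriction of $\calQ(t)$ to $K_v$ is
\[
\phi(t):=\bigl(-t\,\tau^2(t),\,-\tau(t)\,\tau^2(t)\bigr)=(-\tau(t),\,-t).
\]
The Hilbert symbol is symmetric and $\tau$-invariant, so for $t,u\in V$,
\[
\phi(tu)-\phi(t)-\phi(u)+\phi(1)=(t,\tau(u))+(\tau(t),u)=(t,\tau(u)\tau^2(u))=(t,u).
\]
Hence $\phi$ is not constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}
By the Grunwald--Wang theorem, there are infinitely many cyclic cubic extensions $K/k$ in which all places above $2$ are inert. Fix one. Let $S$ consist of the places above $2$, the places ramified in $K$, the inert places with residue field of order less than $17$, and an odd inert place $v_1$. Then $K_v$ is a field for all $v\in S$, and condition~(6) is vacuous. Fix also a place $v_0$ above $2$, and a finite place $v_2$ that splits in $K$.

\emph{Local choices.} For each $v\in S$, choose $t_v\in K_v^\times$ of square norm, in such a way that $\calQ(t_v)\neq0$ exactly when $v=v_0$. Above $2$ this is possible by Lemma~\ref{lem:Dyadic}. For odd $v$, the elements of square norm are the squares, and $\calQ(1)=(-1,-1)=0$ over $k_v$.

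Not every sum of two squares in $k_{v_0}$ is a square. So there is $m\in\OO_k[1/2]$ such that $1+m^2$ is not a square in $k_{v_0}$. Put $r:=-(1+m^2)$. It is negative at the real places. At each finite $v\notin S$ it is integral, and either it is a unit or $-1$ is a square in $k_v$.

For every $v\in S$, the form $\Tr(t_vz^2)$ represents $r$. For $v\ne v_0$, this holds because the form is isotropic. For $v=v_0$, the form has square determinant, so $\Tr(t_vz^2)-rz_0^2$ is a quaternary form of nonsquare determinant, and is therefore isotropic. After multiplying each $t_v$ by a square, we may thus assume that $\Tr(t_v)=r$.

Let $\F_n$ be the residue field at $v_2$. Each $T\in\F_n^\times$ is a root of $T(T+a)(T-b)-1$ for exactly $n-1$ pairs $(a,b)\in\F_n^2$, and $T=0$ is never a root. So for some pair this cubic is irreducible. Choose $t_{v_2}\in\OO_{v_2}^3\subset K_{v_2}$ of trace $r$ whose last two coordinates reduce to that pair.

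\emph{Approximation.} Let $S':=(S\setminus\{v_1\})\cup\{v_2\}$. The affine plane $\Tr(u)=r$ has integral points at all finite $v\notin S$, because these places are unramified in $K$. By strong approximation away from $v_1$, there is $u\in K$ of trace $r$ with the following properties:
\begin{itemize}
\item $u$ is integral outside $S$;
\item $u\in t_vK_v^{\times2}$ for all $v\in S\setminus\{v_1\}$, and $u\equiv t_{v_2}$ modulo $v_2$;
\item $u$ is so close to $r/3$ at the real places that it is negative there.
\end{itemize}

We now correct $u$ at $v_1$. Take a nonzero $d\in\OO_K$ of trace $0$. After multiplying it by a suitable element of $\OO_k$, we may assume that $\N(d)$ is a square in $k_{v_1}$, and that $d$ is so small at each $v\in S'$ that the second property holds throughout $u+d\,\OO_v$. Let $\pi\in\OO_k$ generate a positive power of the prime $v_1$ and have absolute value greater than $1$ at every archimedean place; such an element exists by Dirichlet's unit theorem. Replace $u$ by $u+d\pi^{-2j}$ with $j$ large. This preserves the trace and the three properties. In addition, $u$ now lies in $dK_{v_1}^{\times2}=t_{v_1}K_{v_1}^{\times2}$.

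Finally, choose $M\in\OO_k$ whose prime factors are exactly the places in $S$. After replacing $M$ by a power, we have $M\equiv1$ modulo $v_2$, and $s:=u/M^2$ satisfies $|4s|_v>1$ for all $v\in S$. The polynomial $g_s$ is irreducible modulo a place above $v_2$, and $\Tr(s)=r/M^2\neq0$. So condition~(1) holds. Conditions (2)--(5) hold by construction. By Theorem~\ref{thm:MainPrecise}, the surface $X_s$ has the required properties.

By Lemma~\ref{lem:Basis}, an element of $G_k$ that acts trivially on $\Num\Xbar_s$ fixes every point of $\Omega$, and so acts trivially on $K$. Thus $K$ lies in the splitting field of $\Num\Xbar_s$, which is a finite extension of $k$. Since there are infinitely many choices of $K$, we obtain infinitely many isomorphism classes. \qed

\appendix
\section{An example over $\Q$}

We check the conditions of Theorem~\ref{thm:MainPrecise} for the data~\eqref{eq:Example}, with $S=\{2\}$. The minimal polynomial of $\theta$ is $T^3+T^2-2T-1$. The only ramified prime is $7$, and the inert primes below $17$ are $2$, $3$, $5$, and $11$. We have
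\[
\Tr(s)=-37/2^4,\qquad\N(s)=-167/2^{12}.
\]

\begin{enumerate}
\item Modulo the prime $(29,\theta-18)$, we have $\tau(\theta)\equiv3$ and $\tau^2(\theta)\equiv7$. Hence $\tau(s)\equiv3$ and $\tau^2(s)\equiv1$. So $g_s$ reduces to $T(T+3)(T-1)-1$, which has no root in $\F_{29}$.
\item Every conjugate of $\theta$ exceeds $-1.81$, so $15+8\theta$ is totally positive.
\item The element $s$ is integral away from $2$. The only odd prime dividing $\Tr(s)$ is $37$, and $37\equiv1\pmod4$.
\item The unit $16s=1-8(2+\theta)$ is a square in the field $K_2$. So $|4s|_2>1$, and $\N(s)$ is a square in $\Q_2$.
\item Since $s$ is a square in $K_2$, we have $\calQ(s)=\calQ(1)=(-1,-1)\neq0$ in $\Br\Q_2$.
\item For $p\in\{3,5,7,11\}$, an element of $K_p^\times$ is a square if and only if its norm is. We have $q(1)=s$, and $-167$ is congruent to $1$, $1$, and $9$ modulo $3$, $7$, and $11$, respectively. For $p=5$, we use
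\[
16\,q(\theta^2-2)=86-15\theta-31\theta^2\equiv1-\theta^2\pmod5
\]
together with $\N(1-\theta^2)=1$.
\end{enumerate}

\end{document}
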